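# Photon Resonance from Rotating Dark Matter Axion Clumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coherent clump of axions amplifies photons exponentially once its amplitude passes a threshold. For clumps at rest this threshold is known exactly. Clumps with large angular momentum $l$ per particle are rings, of radius $R_p$ and thickness $w$, and their threshold has only been estimated by comparing the homogeneous growth rate $\mu_H$ with an escape rate $1/(2w)$. We show that this estimate is too high by a factor that diverges with $l$, because the resonance starts on rays tangent to the ring. For thin rings we obtain the sharp threshold $\mu_H\propto(wR_p)^{-1/2}$. For thick rings the threshold is $\mu_H\propto l^{1/3}/R_p$, and we solve the resonance on equatorial rays exactly: its coefficient is the slope of a Painlevé II transcendent at its largest zero. For the rotating clumps of Hertzberg and Schiappacasse this lowers the critical axion-photon coupling from $0.3\,l^{-1/2}/f_a$ to at most $0.33\,l^{-2/3}/f_a$, and the new exponent is optimal. We also find that their trial profile is far from equilibrium at large $l$, and we derive the maximum mass and critical coupling of the equilibrium rings.

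## 1 Introduction

The particle that makes up the dark matter has not been identified, and the QCD axion remains one of the best motivated candidates. Axions have very high occupancy and can condense into gravitationally bound clumps. Through the coupling $g_{a\gamma}\phi\,\mathbf E\cdot\mathbf B$, such a clump can drive a parametric resonance of radio photons [1]. Whether it does so depends on a competition between stimulated decay and the loss of photons from a finite volume.

Hertzberg and Schiappacasse [2] expressed this competition as $\mu_H>1/(2R)$, where $\mu_H$ is the growth rate of a homogeneous field with the clump's peak amplitude and $2R$ is the clump's width. Writing $g_{a\gamma}=\beta/f_a$, they found that the heaviest spherical clump needs $\beta\gtrsim0.3$, far above the conventional $\beta\sim10^{-2}$. They applied the same rule to the rotating clumps of Ref. [3], assuming that the azimuthal phase plays no role, and obtained a critical value $\beta_c\approx0.3/\sqrt l$.

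The spherical case was settled by Levkov, Panin and Tkachev [4]. They reduced the photon dynamics to a pair of equations on each straight ray. For a field of constant phase, they showed that resonance sets in when the line integral of the local growth rate reaches $\pi/2$. Axion velocities are discussed there and in Refs. [5,6], and related work covers mergers [7], compact stars [8] and clouds around black holes [9]. We have not found in this literature a derivation of the threshold at large angular momentum. The constant-phase criterion does not decide it, since the phase $e^{il\varphi}$ varies along the most favorable rays.

In this paper we determine that threshold. A tangent ray stays inside the ring over a length $\sqrt{wR_p}\gg w$. The linear part of the phase along it is a harmless Doppler shift, while the cubic part spoils the coherence after a length $R_pl^{-1/3}$. The shorter of these two lengths sets the critical value $\mu_c$ of $\mu_H$. For $l\to\infty$ we prove

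$$\mu_c\sqrt{wR_p}\to\frac{\pi}{2I}\qquad(\text{thin rings, } w\ll R_pl^{-2/3}),\tag{1}$$

$$0.29\le\mu_cR_pl^{-1/3}\le\epsilon_1+o(1)\qquad(\text{thick rings, } R_pl^{-2/3}\ll w\ll R_pl^{-1/3}).\tag{2}$$

Here $I$ is an explicit integral of the ring's cross-section. The constant $\epsilon_1\approx0.486$ is the slope, at its largest zero, of the solution of $V''=xV-2V^3$ that approaches $\sqrt{x/2}$ without oscillating. It is the exact limiting threshold for rays parallel to the equatorial plane. For inclined rays in thick rings we prove only the lower bound in Eq. (2).

Eqs. (1) and (2) are rigorous statements about the ray equations of Ref. [4]. Our treatment of the self-gravitating equilibrium is a leading-order asymptotic calculation.

In Section 2 we set up the axion and photon equations. Section 3 gives criteria for fields with a varying phase, and Section 4 solves the case of a cubic phase. Section 5 treats rings, Section 6 derives the critical couplings, and Section 7 discusses astrophysical consequences. Two constants are evaluated in the Appendix.

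## 2 Axions and Photons

### 2.1 Axion Field Theory

We use the notation of Ref. [2]. The non-relativistic field is $\phi=\sqrt{2/m_\phi}\,\mathrm{Re}(e^{-im_\phi t}\psi)$, and the quartic coupling is $\lambda=-\gamma m_\phi^2/f_a^2$, with $\gamma\approx0.3$ for the QCD axion. Define $\delta=Gf_a^2/\gamma$ and $\tilde g=\beta/\sqrt\gamma$. With lengths in units of $1/(m_\phi\sqrt\delta)$ and particle number $N$ in units of $1/(|\lambda|\sqrt\delta)$, the energy is

$$H=\int d^3x\left(\frac12|\nabla\psi|^2-\frac1{16}|\psi|^4\right)-\frac12\int d^3x\,d^3x'\,\frac{|\psi(\mathbf x)|^2|\psi(\mathbf x')|^2}{|\mathbf x-\mathbf x'|}.\tag{3}$$

A stationary clump has $\phi=\mathrm{Re}[\Phi(\mathbf x)e^{-i\omega_0t}]$, with $\omega_0\approx m_\phi$ and $\Phi$ complex.

### 2.2 Photons Along a Ray

Let $s$ be the distance along a straight line. In $\ddot{\mathbf A}-\nabla^2\mathbf A+g_{a\gamma}\dot\phi\,\nabla\times\mathbf A=0$, take a circularly polarized wave with amplitude $A_+e^{i\omega_0(s-t)/2}+A_-e^{i\omega_0(s+t)/2}$. Keeping the resonant terms and first derivatives of the envelopes gives the equations of Ref. [4],

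$$(\partial_t+\partial_s)A_+=qA_-,\qquad(\partial_t-\partial_s)A_-=\bar qA_+,\qquad q=\tfrac14g_{a\gamma}m_\phi\Phi.\tag{4}$$

A sign that depends on the helicity has been absorbed in $A_-$. We have $\mu_H=\max|q|$, and $q=\tilde g\psi/\sqrt8$ in the units of Eq. (3).

These equations hold for wide, slow clumps. If amplification takes place over a length $\mathcal L$, we need $\mathcal L\ll m_\phi w^2$ and $\mathcal L\ll w/v_a$, where $v_a$ is the axion speed. For the self-bound rings below, with $\delta\sim10^{-14}$ and $l\lesssim10^3$, both conditions hold by several orders of magnitude.

Write $q=fe^{i\theta}$ with $f\ge0$, and set $A_+=e^{\mu(t+s)+i\theta}Y_1$ and $A_-=e^{\mu(t+s)}Y_2$. Then

$$Y'=\begin{pmatrix}-\Lambda&f\\-f&0\end{pmatrix}Y,\qquad\Lambda=2\mu+i\theta'.\tag{5}$$

For $\mathrm{Re}\,\mu\ge0$, take the solution with $Y(-\infty)=(0,1)$ and define $a(\mu)=Y_2(+\infty)$.

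This is the Zakharov–Shabat problem, and we use its standard properties [10]. For integrable $q$, the function $a$ is analytic for $\mathrm{Re}\,\mu>0$, continuous up to the imaginary axis, and tends to 1 at infinity. Its zeros with $\mathrm{Re}\,\mu>0$ are the growing modes with no incoming radiation. A clump *resonates* if some ray has such a mode.

We call a zero with $\mathrm{Re}\,\mu=0$ a *marginal mode*. By the argument principle, the number of growing modes can change only through a marginal mode. In particular, if $q$ has a growing mode, then $cq$ has a marginal mode for some $0<c\le1$.

Since $(|Y|^2)'=-2\,\mathrm{Re}\,\Lambda\,|Y_1|^2\le0$, all propagators of Eq. (5) are contractions. Duhamel's formula therefore gives, for two fields $q_1$ and $q_2$,

$$|a_1(\mu)-a_2(\mu)|\le\int|q_1-q_2|\,ds.\tag{6}$$

## 3 General Criteria for a Varying Phase

### 3.1 A Necessary Condition

For a marginal mode, $\Lambda=-i\Delta$ with $\Delta(s)$ real. As for any two-level system, define a unit vector $\mathbf S$ by $S_1+iS_2=2Y_1\bar Y_2$ and $S_3=|Y_2|^2-|Y_1|^2$. Eq. (5) becomes

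$$\mathbf S'=\mathbf\Omega\times\mathbf S,\qquad\mathbf\Omega=(0,2f,\Delta).$$

A marginal mode carries $\mathbf S$ from the north pole to the south pole.

Let $\chi(s)$ be any real, absolutely continuous function that vanishes at both ends of the ray, and put $\mathbf e=(0,2\chi,1)/\sqrt{1+4\chi^2}$. The angle between $\mathbf S$ and $\mathbf e$ must go from $0$ to $\pi$. It changes at a rate no larger than $|\mathbf e'-\mathbf\Omega\times\mathbf e|\le2|\chi'|+2|f-\Delta\chi|$. Hence a marginal mode requires

$$\int\big(|\chi'|+|f-\Delta\chi|\big)\,ds\ge\frac\pi2.\tag{7}$$

The choice $\chi=0$ gives the bound of Klaus and Shaw [11]: a growing mode requires

$$\int f\,ds\ge\frac\pi2.\tag{8}$$

Other choices of $\chi$ make use of the phase.

### 3.2 Regions Far from Phase Matching

On an interval $J$ where $\Lambda\ne0$, put $\eta=f/\Lambda$ and $Y=(1+\eta\sigma_1)Z$, with $\sigma_j$ the Pauli matrices. Then

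$$Z'=\mathrm{diag}(-\Lambda,0)\,Z+(1+\eta\sigma_1)^{-1}(f\eta\,\sigma_3-\eta'\sigma_1)Z.$$

The first term generates a contraction. By Gronwall's inequality, the propagator across $J$ differs from the one with $f=0$ by at most $C\mathcal E_J$, where

$$\mathcal E_J=\sup_J|\eta|+\int_J\big(|\eta'|+f|\eta|\big),\tag{9}$$

provided $\mathcal E_J\le1/2$. Deleting the axion field from $J$ therefore changes $a$ by at most $C\mathcal E_J$. Throughout, $C$ denotes constants independent of $l$ and of the ray.

### 3.3 Nearly Cubic Phases

We apply this estimate with a rescaled coordinate $\tau$ and spectral parameter $\zeta$. Suppose that the field occupies an interval $|\tau|\le T_0\le\infty$, on which

$$\Lambda=\zeta-iP(\tau),\qquad P\text{ even},\qquad P(0)=0,\qquad\tfrac14\le\frac{dP}{d(\tau^2)}\le1.\tag{10}$$

Suppose also that the supremum and total variation of $f$ are at most $K$.

The set $B_d=\{|\Lambda|\le d\}$ consists of at most two intervals. On it $\tau^2$ varies by at most $8d$, so its length is at most $2\sqrt{8d}$. On its complement this gives

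$$\int\frac{d\tau}{|\Lambda|}\le\int_d^\infty\frac{2\sqrt{8r}}{r^2}\,dr=\frac{C}{\sqrt d},\qquad\int\frac{|P'|\,d\tau}{|\Lambda|^2}\le\frac8d.$$

Thus $\mathcal E_J\le C_Kd^{-1/2}$ for large $d$, on any interval $J$ outside $B_d$. This has three consequences.

1. For bounded $\zeta$, cutting off the field at $|\tau|=T$ changes $a$ by $O(1/T)$. So $a$ is well defined and analytic even when $f$ is not integrable.
2. At fixed $d$, the length of $B_d$ tends to zero as $|\zeta|\to\infty$. With Eq. (6), this shows that $a\to1$, uniformly over all fields with the same $K$.
3. Suppose a sequence of fields has a common $K$, that $T_0\to\infty$, and that $f$ and $P$ converge locally uniformly. Then $a$ converges uniformly on $\mathrm{Re}\,\zeta\ge0$. For large $\zeta$ this follows from item 2, and for bounded $\zeta$ from item 1 and continuity on $[-T,T]$.

## 4 Exact Solution for a Cubic Phase

The model for a tangent ray is

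$$f=\epsilon,\qquad\Lambda=\zeta-i\tau^2,\qquad-\infty<\tau<\infty.\tag{11}$$

It is known in plasma physics that such a quadratic mismatch allows an absolute instability [12]. The same equation is the parabolic level-crossing model, usually treated with Heun functions [13]. Landau–Zener models have also been connected to Painlevé equations [14]. Here we use the Painlevé structure to find all thresholds of Eq. (11) exactly.

### 4.1 Reduction to Painlevé II

We need the following facts about real solutions of

$$W''=xW-2W^3,\tag{12}$$

which is Painlevé II for $iW$. They are taken from Refs. [15,16], in the conventions of Ref. [17]. The linear system

$$\partial_k\Psi=\big[-i(4k^2+x-2W^2)\sigma_3-4ikW\sigma_2-2iW'\sigma_1\big]\Psi\tag{13}$$

has canonical solutions $\Psi_j=(1+O(1/k))\,e^{-i(4k^3/3+xk)\sigma_3}$ in the sectors around $\arg k=(j-1)\pi/3$. They satisfy

$$\Psi_4=\Psi_1\begin{pmatrix}1&0\\s_1&1\end{pmatrix}\begin{pmatrix}1&s_2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\s_3&1\end{pmatrix},\tag{14}$$

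where the $s_j$ do not depend on $x$ and depend continuously on the initial data for $W$. Real solutions $W$ exist for all real $x$. They correspond one-to-one to the values $s_1\in\mathbb C$, with

$$s_3=-\bar s_1,\qquad s_2=\frac{s_1-\bar s_1}{1+|s_1|^2}.\tag{15}$$

The values $s_1=\pm i$ give $W=\mp V$, where $V$ is the unique real solution with $V=\sqrt{x/2}+O(1/x)$ as $x\to+\infty$. This is the increasing tritronquée solution [18].

Now set $\zeta=-ix$ in Eq. (11), with $x$ real, and substitute

$$\tau=-2k,\qquad\Psi=e^{i(4k^3/3+xk)}\,(iY_1,\,Y_2)^T.$$

Eq. (5) becomes $\partial_k\Psi=[-i(4k^2+x)\sigma_3-2i\epsilon\sigma_1]\Psi$. This is Eq. (13) for the solution $W$ with

$$W(x)=0,\qquad W'(x)=\epsilon.\tag{16}$$

The condition $Y(-\infty)=(0,1)$ selects the second column of $\Psi_1$. Therefore $a$ is the $(2,2)$ entry of the inverse of the product in Eq. (14):

$$a=1+s_2s_3=\frac{1+\bar s_1^{\,2}}{1+|s_1|^2}.\tag{17}$$

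This vanishes only for $s_1=\pm i$. Hence there is a marginal mode at $(\epsilon,x)$ if and only if $V(x)=0$ and $|V'(x)|=\epsilon$.

### 4.2 Thresholds and Number of Growing Modes

The function $V$ is positive at large $x$. By Sturm comparison it has infinitely many zeros at negative $x$. Label its zeros $x_1>x_2>\dots$ and define

$$\epsilon_n=|V'(x_n)|.\tag{18}$$

Eq. (12) gives $(V'^2-xV^2+V^4)'=-V^2$, so

$$\epsilon_{n+1}^2-\epsilon_n^2=\int_{x_{n+1}}^{x_n}V^2\,dx>0.$$

The thresholds are therefore distinct, and $\epsilon_1$ is the lowest.

The number $\mathcal N(\epsilon)$ of growing modes is the winding number of $a$ along the imaginary axis. At $\epsilon_n$ it jumps by the local degree of the map $(\epsilon,x)\mapsto a$, up to a fixed sign. This map is the composition

$$(\epsilon,x)\mapsto(W(0),W'(0))\mapsto s_1\mapsto a.$$

The first map has Jacobian $\epsilon>0$, because the flow of Eq. (12) preserves area. The second is a continuous injection of the plane, so it has the same local degree $\pm1$ everywhere. The third has differential $da=\mp i\,d\bar s_1$ at $s_1=\pm i$, so it has degree $-1$ at both points.

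All the jumps are therefore equal and of unit size. Since $\mathcal N$ starts at zero and cannot be negative, we obtain

$$\mathcal N(\epsilon)=0\quad(\epsilon<\epsilon_1),\qquad\mathcal N(\epsilon)=n\quad(\epsilon_n<\epsilon<\epsilon_{n+1}).\tag{19}$$

The Appendix gives $x_1\approx-0.87$ and $\epsilon_1\approx0.486$.

## 5 Ring Condensates

### 5.1 Ring Profile and Rays

In cylindrical coordinates $(\rho,\varphi,z)$ we consider

$$q=\mu_HF_l(u,v)\,e^{il\varphi},\qquad u=\frac{\rho-R_p}{w},\qquad v=\frac zw,\tag{20}$$

with $l\to\infty$ and $w/R_p\to0$. We assume that $0\le F_l\le1$, that $F_l\to F$ uniformly, and that

$$F_l+|\nabla F_l|\le Ce^{-c(|u|+|v|)}\tag{21}$$

for some $c>0$. The limit $F$ has $F(0,0)=1$, is even in $v$, and does not increase with $|v|$.

A ray with inclination $\alpha$ to the equatorial plane and distance $b$ from the axis has

$$\rho=\sqrt{b^2+y^2},\qquad z=z_0+y\tan\alpha,\qquad\theta=l\arctan(y/b),\qquad ds=\frac{dy}{\cos\alpha}.$$

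We orient it along the rotation and drop a constant phase. Put $u_0=(b-R_p)/w$ and $v_0=z_0/w$.

We can integrate Eq. (21) along the ray using either $z$ or $\rho$ as the variable. In the second case we use $|dy|\le\sqrt{\rho/(\rho-b)}\,|d\rho|$. The results are

$$\int f\,ds\le\frac{C\mu_Hw}{|\sin\alpha|},\qquad\int f\,ds\le\frac{C\mu_H\sqrt{wR_p}}{\cos\alpha\,\sqrt{1+|u_0|}}.\tag{22}$$

The first bound includes vertical rays. The total variation of $F_l$ along any ray is also at most $C$, because $v$ is monotonic and $u$ has two monotonic pieces.

### 5.2 Thin Rings

Let $wl^{2/3}/R_p\to0$ with $D=\mu_H\sqrt{wR_p}$ fixed, and define

$$I(u_0)=\int_{-\infty}^\infty F\big(u_0+\tfrac12\tau^2,\,0\big)\,d\tau,\qquad I=\max_{u_0}I(u_0).\tag{23}$$

Consider any sequence of rays with growing modes. By Eqs. (8) and (22), $\alpha\to0$ and $u_0$ stays bounded. With $y=\sqrt{wR_p}\,\tau$ we have $u-u_0\to\tau^2/2$, and Eq. (21) provides an integrable majorant. Since $F(u,v)\le F(u,0)$, it follows that $\limsup\int f\,ds\le DI$. Eq. (8) then requires $DI\ge\pi/2$.

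Conversely, suppose $DI>\pi/2$. The function $I(u_0)$ is continuous and vanishes at infinity, so we can choose $u_0$ with $\pi/2<DI(u_0)<3\pi/2$. Take the equatorial ray with this $u_0$. The linear phase $ly/b$ only shifts $\mu$ by an imaginary constant. The remaining phase is $O(l(w/R_p)^{3/2}|\tau|^3)$ and tends to zero.

The rescaled field thus converges in $L^1$ to the real function $DF(u_0+\tau^2/2,0)$. For this function we can argue as in Ref. [4]. The coefficient $a$ is real for real $\mu$, with $a(0)=\cos(DI(u_0))<0$ and $a(+\infty)=1$, so it has a zero at positive $\mu$. By Eq. (6) and Hurwitz's theorem, the ring has a growing mode for all large $l$. This proves Eq. (1).

### 5.3 Thick Rings

Put $L=R_pl^{-1/3}$. Let $w/L\to0$ and $wl^{2/3}/R_p\to\infty$, with $\epsilon=\mu_HL$ fixed.

Again consider any sequence of rays with growing modes. Eqs. (8) and (22) give

$$|\sin\alpha|\le C\frac wL\to0,\qquad\left|\frac b{R_p}-1\right|\le C\frac{w^2}{L^2}\to0.\tag{24}$$

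On the part $|y|>b$ of the ray we have $|dy|\le\sqrt2\,|d\rho|$, so this part contributes at most $C\mu_Hw\to0$ to $\int f\,ds$. By Eq. (6) we may delete it.

On the rest, set $y=bl^{-1/3}\tau$, so that $|\tau|\le l^{1/3}$. In this variable the coefficients of Eq. (5) are exactly

$$\Lambda=\zeta-\frac{i\tau^2}{1+l^{-2/3}\tau^2},\qquad\zeta=\frac{2\mu\,bl^{-1/3}}{\cos\alpha}+il^{2/3},\qquad f=\frac{\epsilon\,b}{R_p\cos\alpha}F_l(u,v_0+\nu\tau),\tag{25}$$

where $\nu=bl^{-1/3}\tan\alpha/w$ is bounded by Eq. (24). Condition (10) holds, and $f$ has uniformly bounded variation. At fixed $\tau$,

$$0\le u-u_0\le\frac{bl^{-2/3}\tau^2}{2w}\to0.$$

Along a subsequence, therefore, $f\to\epsilon h(\tau)$ locally uniformly. Either $h=F(u_0,v_0+\nu\tau)$ with the limiting parameters, or $h=0$ if $u_0$ or $v_0$ diverges.

By Section 3.3, $a$ converges uniformly to the coefficient for $f=\epsilon h$ and $\Lambda=\zeta-i\tau^2$, and its zeros stay bounded. The limiting problem thus has a zero with $\mathrm{Re}\,\zeta\ge0$. Lowering the amplitude if necessary, it has a marginal mode for $f=\epsilon'h$ with $\epsilon'\le\epsilon$. If the rays are parallel to the equatorial plane, $h$ is a constant no larger than 1, and Section 4 gives $\epsilon\ge\epsilon_1$.

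Conversely, suppose $\epsilon>\epsilon_1$. Choose $u_0$ with $\epsilon_1<\epsilon F(u_0,0)<\epsilon_2$ and take the corresponding equatorial ray. The same convergence applies, and by Eq. (19) the limit has a zero $\zeta_*$ with positive real part. By Hurwitz's theorem, the ring has a growing mode for all large $l$, with $L\,\mathrm{Re}\,\mu\to\mathrm{Re}\,\zeta_*/2$. We have shown that

$$\mu_H>\epsilon_1\,\frac{l^{1/3}}{R_p}\qquad(\text{resonance condition, thick rings})\tag{26}$$

is sufficient at leading order in $l$, and is also necessary on rays parallel to the equatorial plane.

### 5.4 Inclined Rays

For inclined rays, $h$ takes values in $[0,1]$ and each set $\{h>\text{const}\}$ is an interval. We apply Eq. (7) to the marginal mode found above, with $\Delta=\tau^2+x$ and

$$\chi=\epsilon'h\,r,\qquad r=\begin{cases}1/\Delta,&|\Delta|\ge3,\\ \Delta/9,&|\Delta|\le3.\end{cases}$$

Restricting $r$ to an interval does not increase its total variation, because each new jump is no larger than the variation of the discarded tail. Since $h$ is an average of indicator functions of intervals, $\int|(hr)'|\le\int|r'|$. Writing $x=-3p$, Eq. (7) becomes

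$$\frac{\pi}{2\epsilon}\le\int|r'|\,d\tau+\sqrt3\,G(p),\qquad G(p)=\int_{-\infty}^\infty\big[1-(\xi^2-p)^2\big]_+\,d\xi.\tag{27}$$

There are two cases.

- For $p\le1$ we have $\int|r'|\le2$. The function $G$ vanishes for $p\le-1$ and otherwise equals $\frac8{15}(1+p)^{3/2}(3-2p)$, which is at most $G(1/2)<1.96$.
- For $p\ge1$ we have $\int|r'|\le8/3$, and $G=\int_{-1}^1(1-\xi^2)(p+\xi)^{-1/2}d\xi\le G(1)<1.51$.

In both cases the right side of Eq. (27) is below $5.4$. Hence $\epsilon>\pi/10.8>0.29$, which completes the proof of Eq. (2).

## 6 Critical Couplings

### 6.1 Modified Gaussian Clumps

The clumps of Refs. [2,3] have $\psi\propto\rho^le^{-(\rho^2+z^2)/2R^2}e^{il\varphi}$. This is Eq. (20) with $R_p=\sqrt l\,R$, $w=R$ and

$$F_l=(1+u/\sqrt l)^l\,e^{-\sqrt l\,u-(u^2+v^2)/2}\to e^{-u^2-v^2/2}.$$

Eq. (21) follows from $\ln(1+\xi)\le\xi$. Since $w/R_p=l^{-1/2}$, these rings are thick. They resonate for $\mu_H>\epsilon_1l^{-1/6}/R$, which replaces the condition $\mu_H>1/(2R)$.

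At the maximum particle number, the variational formulas of Ref. [3] give

$$\frac NR=\frac{a_l}{3c_{lm}}\simeq\frac{16\sqrt2\,\pi^2}{3}\,l^{3/2},$$

where $a_l\simeq l/2$ and $c_{lm}\simeq1/(32\pi^2\sqrt{2l})$ are their kinetic and self-interaction coefficients. The peak amplitude $\psi_0$ satisfies $N\simeq\sqrt2\,\pi^2\sqrt l\,R^3\psi_0^2$. Therefore $\mu_HR=\tilde g\sqrt{2l/3}$, in agreement with Ref. [2]. Eq. (2) with $\gamma=0.3$ now gives

$$0.19\,l^{-2/3}\lesssim\beta_c\lesssim\sqrt{\frac{3\gamma}{2}}\;\epsilon_1\,l^{-2/3}\approx0.33\,l^{-2/3}.\tag{28}$$

For $\beta=10^{-2}$, the upper value corresponds to $l\approx190$. The escape-rate rule requires $l\sim10^3$.

### 6.2 Equilibrium Rings

The modified Gaussian ties the thickness of the ring to its radius, and at large $l$ this restriction matters. We extend the thin-ring expansion of Ref. [19], made there for $\lambda=0$, to attractive interactions.

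Let $\psi=\Psi(\rho-R_p,z)e^{il\varphi}$, and let $n=N/(2\pi R_p)$ be the line density. Define $w$ and $n_*$ by the cross-sectional integrals

$$\int|\nabla\Psi|^2=\frac n{w^2},\qquad\int\Psi^4=\frac{8n^2}{n_*w^2}.$$

The potential of a thin ring at distance $d$ is $-2n\ln(8R_p/d)$. To leading order in $w/R_p$, Eq. (3) becomes

$$\frac HN=\frac{l^2}{2R_p^2}+\frac{1-n/n_*}{2w^2}-n\Gamma,\qquad\Gamma=\ln\frac{R_p}w+c_*,\tag{29}$$

where $n_*$ and $c_*$ depend only on the shape of the cross-section.

The sharp Gagliardo–Nirenberg inequality [20] gives $n_*\ge n_c=4\int Q^2\approx46.8$. Equality holds for the Townes profile $Q$, the positive radial solution of $\nabla^2Q-Q+Q^3=0$ in the plane. For $n>n_c$ the energy is unbounded below as the cross-section shrinks. The heaviest clumps of Section 6.1 have $n\approx12\,l$, so at large $l$ they are far from equilibrium.

Put $\sigma=nw^2$. Varying $w$ and $R_p$ in Eq. (29) at fixed $N$ gives

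$$n=n_*(1-\sigma),\qquad\frac{l^2w^2}{R_p^2}=\frac12+\sigma\left(\Gamma-\frac32\right),\tag{30}$$

and hence

$$N^2=\frac{4\pi^2l^2\,n_*(1-\sigma)}{\Gamma-\frac32+\frac1{2\sigma}}.\tag{31}$$

The parameter $\sigma$ measures the effect of gravity on the shape of the cross-section. For small $\sigma$, we have $\Psi=2Q/w$ with argument in units of $w$, up to relative corrections $O(\sigma)$. Since $n_*$ is stationary at $Q$, we also have $n_*=n_c(1+O(\sigma^2))$.

With $\Gamma\simeq\ln l$, the $\sigma$-dependent part of $\ln N^2$ is $-\sigma-1/(2\sigma\ln l)$ at leading order. Its maximum lies at $\sigma\simeq(2\ln l)^{-1/2}$, where

$$N_{max}\simeq\frac{2\pi\sqrt{n_c}\;l}{\sqrt{\ln l}}\approx\frac{43\,l}{\sqrt{\ln l}},\qquad\frac w{R_p}\simeq\frac{(\frac12\ln l)^{1/4}}{l}.\tag{32}$$

The variational estimate was $N_{max}\propto l^{3/2}/(\ln l)^{1/4}$. The equilibrium rings are lighter and much thinner, so they fall under Eq. (1). Using $\mu_H=\tilde g\,Q(0)/(\sqrt2\,w)$ we obtain

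$$\beta_c\simeq\frac{\pi\sqrt\gamma}{\sqrt2\,I_Q}\,\frac{(\frac12\ln l)^{1/8}}{\sqrt l}\approx0.17\,\frac{(\frac12\ln l)^{1/8}}{\sqrt l},\tag{33}$$

where $I_Q=\max_{u_0}\int Q(|u_0+\tau^2/2|)\,d\tau\approx7.3$. The relative corrections to Eqs. (32) and (33) are of order $(\ln l)^{-1/2}$.

The power $l^{-1/2}$ of Ref. [2] reappears here, but for a different reason. For these rings the escape-rate rule would give a critical coupling that does not decrease with $l$. The whole gain comes from the length of the tangent ray. A coupling $\beta=10^{-2}$ is reached at an angular momentum of several hundred.

## 7 Astrophysical Consequences and Discussion

### 7.1 Clouds Around a Central Mass

Thick rings do occur as stationary solutions when an external mass supplies the binding. The circular states in a Kepler potential are $\psi\propto\rho^le^{-l\sqrt{\rho^2+z^2}/R_p}e^{il\varphi}$. They have $w=R_p/\sqrt l$ and $F=e^{-(u^2+v^2)/2}$. Eq. (21) holds because $F_l$ and $F_lR_p/\rho$ are log-concave with this Gaussian limit, while $|\nabla F_l|\le C(|u|+|v|)F_lR_p/\rho$.

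A cloud of mass $M$ has $\mu_H^2=g_{a\gamma}^2Ml/(16\pi^2R_p^3)$ in physical units. By Eq. (26), at large $l$ it resonates when

$$M>\frac{16\pi^2\epsilon_1^2\,R_p}{g_{a\gamma}^2\,l^{1/3}}\approx\frac{37\,R_p}{g_{a\gamma}^2\,l^{1/3}}.\tag{34}$$

This is below the escape-rate estimate by a factor of about $l^{1/3}$.

### 7.2 Beaming and Line Splitting

At a fixed multiple of the threshold, Eq. (22) confines the growing rays to small inclinations. The opening angle is of order $l^{-1/6}$ for the thick rings above, and of order $l^{-1/2}$, up to logarithms, for the equilibrium rings.

The linear phase gives $\mathrm{Im}\,\mu\simeq-l/(2R_p)$. The two photons of each pair therefore have frequencies $\omega_0/2\pm l/(2R_p)$. An observer in the equatorial plane would see two lines, one from each limb, with a splitting that measures the rotation speed.

### 7.3 Outlook

We have replaced the escape-rate estimate for rapidly rotating clumps by thresholds derived from the ray equations. The result is sharp for thin rings. For thick rings the exponent is sharp, the equatorial coefficient is exact, and inclined rays can lower that coefficient by a factor of at most $1.7$. We expect that they do not lower it at all for Gaussian cross-sections, but we have not proved this.

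These thresholds apply to a ring once it exists. Self-gravitating rings with $\lambda\le0$ are unstable to non-axisymmetric perturbations [19]. That instability develops on a non-relativistic time scale, much longer than the light-crossing time that governs photon growth, but it is a serious obstacle to forming such rings. Clouds bound by a central mass may be the more promising application.

## Appendix: Evaluation of the Constants

The constants $\epsilon_1$ and $I_Q$ are defined exactly in the text. Their decimal values come from the following hand calculations, for which we claim no rigorous error bounds.

The series

$$V\sim\sqrt{\frac x2}\left(1+\frac1{8x^3}-\frac{73}{128x^6}+\frac{10657}{1024x^9}-\cdots\right)$$

gives $V(4.5)\approx1.5020$ and $V(4)\approx1.4168$. With $U=xV-2V^3$ and step $1/2$, Numerov's recursion is

$$V_{j+1}-2V_j+V_{j-1}=\frac{U_{j+1}+10U_j+U_{j-1}}{48}.$$

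It yields:

| $x$ | 3.5 | 3 | 2.5 | 2 | 1.5 | 1 | 0.5 | 0 | −0.5 | −1 |
|---|---|---|---|---|---|---|---|---|---|---|
| $V$ | 1.3264 | 1.2298 | 1.1255 | 1.0117 | 0.8860 | 0.7446 | 0.5829 | 0.3951 | 0.1774 | −0.0624 |

Near the zero, $V=\epsilon_1(\xi+x_1\xi^3/6+\xi^4/12+\cdots)$ with $\xi=x-x_1$. Matching the last two entries gives $x_1\approx-0.87$ and $\epsilon_1\approx0.486$. As a rough check, setting the peak Fourier amplitude of $\epsilon e^{i\tau^3/3}$ equal to $\pi/2$ gives $\epsilon=1/(4\max\mathrm{Ai})\approx0.467$.

For $I_Q$ we use the standard variational approximation $Q(r)\approx2.166\,\mathrm{sech}(1.32\,r)$. The integral $\int\mathrm{sech}(\xi^2-c)\,d\xi$ has its maximum, about $2.75$, near $c=0.8$. Hence $I_Q\approx2.166\sqrt{2/1.32}\times2.75\approx7.3$.
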